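\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=390pt,totalheight=620pt]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[arrow,matrix]{xy}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\sS}{\mathsf S}
\newcommand{\m}{\mathsf m}
\newcommand{\op}{\mathrm{op}}
\newcommand{\PA}{\widehat{\A}}
\newcommand{\PT}{\widehat{\T}}
\newcommand{\mnd}{\mathbf{Mnd}(\E)}
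\newcommand{\radj}{\mathbf{RAdj}(\E)}
\newcommand{\preth}{\mathbf{Preth}_{\A}(\E)}
\newcommand{\conc}[1][\T]{\mathbf{Mod}_c(#1)}

\begin{document}

\title{Monads and theories by the Yoneda lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Bourke and Garner that, for
  a small dense subcategory $\A$ of a locally presentable enriched
  category, the adjunction between monads and $\A$-pretheories
  restricts to an equivalence between $\A$-nervous monads and
  $\A$-theories. The Yoneda lemma classifies the functors from an
  arbitrary right adjoint into a category of models. Applied to the
  category of models itself, this classification yields monadicity,
  the adjunction and the fixpoints on both sides. Free models are
  obtained by iterating one pushout. No monadicity theorem, adjoint
  functor theorem or limit theorem for locally presentable categories
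  is used.
\end{abstract}

\maketitle

\section{Introduction}

An algebraic structure can be recorded by its free algebras, which
gives a monad, or by its operations of specified arities, which gives
a theory. For finitary structure on sets, the two descriptions are
interchangeable by the work of Lawvere~\cite{Lawvere} and
Linton~\cite{Linton66}. Bourke and Garner~\cite{BG} extended this to
any locally presentable enriched category $\E$ with a small dense full
subcategory $\A$ of arities. They construct an adjunction
\begin{equation}\label{eq:adj}
  \vcenter{\hbox{\xymatrix@C+1em{
    {\mnd} \ar@<-4.5pt>[r]_-{\Phi} \ar@{}[r]|-{\bot} &
    {\preth} \ar@<-4.5pt>[l]_-{\Psi}
  }}}
\end{equation}
between monads on $\E$ and \emph{$\A$-pretheories}, that is,
identity-on-objects functors $\A \to \T$. Here $\Phi$ restricts a
Kleisli category to the arities, and the algebras for $\Psi\T$ form
the category $\conc$ of concrete models of $\T$. Their main
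result~\cite[Theorem~19]{BG} is that \eqref{eq:adj} restricts to an
equivalence between the \emph{$\A$-nervous monads}, which satisfy the
conclusions of Weber's nerve theorem~\cite{Weber}, and the
\emph{$\A$-theories}, whose representable presheaves are models. The
purpose of this paper is to prove that result, together with the
adjunction and the description of its fixpoints, by simpler means.

The proof in~\cite{BG} has three stages. Free models are shown to exist
by combining a theorem of Joyal and Street on
pullbacks~\cite{JS} with Bird's theorem on bilimits of locally
presentable enriched categories~\cite{Bird}. Next, Beck's theorem shows
that $\conc$ is monadic, and the adjunction is obtained as a composite
of six bijections. Finally, the unit and counit are traced through
these bijections and analysed by a recognition lemma for pullbacks of
discrete isofibrations.

The later treatments embed the result in a larger theory.
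Lucyshyn-Wright and Parker~\cite{LWP} develop a structure--semantics
adjunction over an enlarged base of enrichment. They identify the
nervous monads through a characterisation theorem for algebraic
categories, and obtain free models from the theory of bounded
eleutheric arities or of sketchable categories. Arkor~\cite{Arkor}
passes through relative monads; in the nerve theorem of Arkor and
McDermott~\cite{AMnerve}, monadicity over a locally presentable base
comes from Bird's theorem and relative monadicity~\cite{AMrel}. Henry
and Meadows~\cite{HM} prove an unenriched $\infty$-categorical
analogue, building on Lurie's theory of monads and monadicity.

Our argument rests on the following observation. Let $\C \to \E$ be
\emph{any} right adjoint, with induced monad $\m\C$. Then there are
bijections
\begin{align}
  \{\text{functors } \C \to \E^{\sS} \text{ over } \E\}
  &\cong \{\text{monad maps } \sS \to \m\C\}, \label{eq:one}\\
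  \{\text{functors } \C \to \conc \text{ over } \E\}
  &\cong \{\text{pretheory maps } \T \to \Phi\m\C\}. \label{eq:two}
\end{align}
The first is the universal property of the category of algebras, and
the second is an instance of the Yoneda lemma. In~\cite{BG} they are
used only when $\C$ is a category of algebras, so that the monadicity
of $\conc$ has to be known in advance. We instead allow $\C$ to be
$\conc$ itself. The two bijections then produce an inverse to the
comparison functor, and with it the adjunction. They also display the
unit of~\eqref{eq:adj} as the reflection of the representables into the
models, and the counit as the map of monads induced by the nerve
functor. The fixpoints can be read off from these descriptions. It
remains only to construct free models, which we do directly.

The ingredients are classical. The bijection~\eqref{eq:one} is found in
Dubuc~\cite{Dubuc} and Street~\cite{Street}. The
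bijection~\eqref{eq:two} is a case of structure--semantics adjointness,
which goes back to~\cite{Lawvere,Linton69} and is developed for
pretheories in~\cite{Avery,LWP}; these, with~\cite{BG}, are the works
closest to ours. The pushout used for free models is
Kelly's~\cite{Kelly80}. Our contribution is the short route from these
ingredients to the theorem. We prove each of them in the form needed,
and assume only basic enriched category theory and the elementary
properties of locally presentable categories listed in
Section~\ref{sec:setting}.

In Section~\ref{sec:adj} we establish \eqref{eq:one} and~\eqref{eq:two}
and construct the adjunction. In Section~\ref{sec:corr} we find its
fixpoints and obtain the main result, Theorem~\ref{thm:main}.
Section~\ref{sec:sem} checks the compatibility with semantics.

\section{Monads and pretheories}\label{sec:adj}

\subsection{The setting}\label{sec:setting}

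Let $\V$ be a locally presentable symmetric monoidal closed category.
As in~\cite{BG}, we fix:
\begin{enumerate}[(i)]
\item a cocomplete $\V$-category $\E$ whose underlying category $\E_0$
  is locally presentable;
\item a small, full, dense sub-$\V$-category
  $K \colon \A \hookrightarrow \E$.
\end{enumerate}
All categorical notions are enriched over $\V$, except that $\mnd$,
$\preth$ and the category $\radj$ introduced below are ordinary
categories. An \emph{element} of an object of $\V$ is a map into it
from the unit object.

For small $\B$ we write $\widehat\B = [\B^\op, \V]$. Density of $K$
means that the nerve functor $N = N_K \colon \E \to \PA$, given by
$NX = \E(K{-},X)$, is fully faithful. A presheaf isomorphic to some
$NX$ is called a \emph{$K$-nerve}. Since $\E$ is cocomplete, $N$ has a
left adjoint $L$, whose unit we write as $\rho \colon 1 \Rightarrow NL$.

Besides the Yoneda lemma, we use two elementary principles of enriched
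category theory; see~\cite[\S1.10]{Kelly82}.
\begin{description}
\item[Transport] Given a functor $M \colon \B \to \D$ and isomorphisms
  $\theta_b \colon Mb \cong M'_b$, there is exactly one functor $M'$
  with values $M'_b$ for which $\theta$ is natural.
\item[Parameters] Given a functor $M \colon \B^\op \otimes \C \to \V$
  and representations $\varphi_b \colon \C(H_b,{-}) \cong M(b,{-})$,
  there is exactly one functor $H \colon \B \to \C$ with values $H_b$
  for which $\varphi$ is natural in $b$.
\end{description}
Of a locally presentable category we need only that it is complete and
cocomplete, that it has a small strong generator, and that each of its
objects is $\lambda$-presentable for all sufficiently large regular
$\lambda$; see~\cite[Chapter~1]{AR}.

\subsection{Monads}

Let $\mnd$ be the category of monads on $\E$ and monad maps. Let
$\radj$ be the category in which an object is a category $\C$ equipped
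with an adjunction $F \dashv U \colon \C \to \E$, with unit $\iota$ and
counit $\kappa$, and a map $Q \colon \C' \to \C$ is a functor
\emph{over $\E$}, meaning that $UQ = U'$. No condition is imposed on
the left adjoints. We write $\m\C$ for the monad $UF$. For each monad
$\sS$, the category of algebras $\E^\sS$ is an object of $\radj$ with
$\m(\E^\sS) = \sS$.

Given $Q \colon \C' \to \C$ in $\radj$, let
$\bar q \colon F \Rightarrow QF'$ be the transpose of
$\iota' \colon 1 \Rightarrow UQF'$. It is the unique transformation with
$U\bar q \circ \iota = \iota'$. We define
$\m Q = U\bar q \colon UF \Rightarrow U'F'$.

\begin{Lemma}\label{lem:em}
  \begin{enumerate}[(i)]
  \item $\m$ is a functor $\radj^\op \to \mnd$, and it sends
    equivalences over $\E$ to isomorphisms.
  \item For each $\C' \in \radj$ and each monad $\sS$, the assignment
    $Q \mapsto \m Q$ is a bijection from functors $\C' \to \E^\sS$ over
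    $\E$ to monad maps $\sS \to \m\C'$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Write $S = UF$, $S' = U'F'$ and $q = \m Q$. The maps $\kappa Q$ and
  $Q\kappa' \circ \bar qU'$ from $FUQ$ to $Q$ both transpose to the
  identity of $U'$, and so
  \begin{equation}\label{eq:action}
    U\kappa Q = U'\kappa' \circ qU'.
  \end{equation}

  (i) We have $q \circ \iota = \iota'$ by definition, and
  $q \circ \mu = U\kappa QF' \circ Sq = \mu' \circ qS' \circ Sq$ by
  naturality of $\kappa$ and~\eqref{eq:action}. So $q$ is a monad map.
  Functoriality follows from the uniqueness of $\bar q$. If $Q$ is an
  equivalence, then each $\iota'_X \colon X \to UQF'X$ is a universal
  arrow to $U$, and so $\bar q_X$ is invertible.

  (ii) A functor $Q \colon \C' \to \E^\sS$ over $\E$ amounts to a
  natural transformation $\xi \colon SU' \Rightarrow U'$ whose
  components are algebra structures, namely $\xi = U\kappa Q$.
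  By~\eqref{eq:action}, $q$ determines $\xi$. Conversely, a monad map
  $\alpha \colon \sS \to \m\C'$ gives such a transformation
  $\xi = U'\kappa' \circ \alpha U'$, and for the resulting $Q$ we have
  $q = \xi F' \circ S\iota' = \mu' \circ S'\iota' \circ \alpha = \alpha$.
\end{proof}

In particular, for each monad map $\alpha \colon \sS \to \sS'$ there is
a unique $\alpha^\ast \colon \E^{\sS'} \to \E^{\sS}$ over $\E$ with
$\m(\alpha^\ast) = \alpha$. This is the usual restriction functor.

\subsection{Pretheories}

An \emph{$\A$-pretheory} is a functor $J \colon \A \to \T$ which is the
identity on objects. With the functors under $\A$ as maps, these form
the category $\preth$. Write $J^\ast \colon \PT \to \PA$ for
restriction along $J$. It preserves colimits, and has a left adjoint
$J_!$ given by left Kan extension.

A \emph{model} of $\T$ is a presheaf $M \in \PT$ such that $J^\ast M$
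is a $K$-nerve. The category of \emph{concrete models} is the pullback
\[
  \xymatrix{
    {\conc} \ar[r]^-{P} \ar[d]_{U_\T} & {\PT} \ar[d]^{J^\ast} \\
    {\E} \ar[r]^-{N} & {\PA}\rlap{ .}
  }
\]
The functor $P$ is fully faithful because $N$ is. \emph{Its essential
image consists of the models.} Indeed, each $PY$ is a model. Conversely,
if $J^\ast M \cong NX$ then, as $J$ is the identity on objects, we may
transport $M$ along the components of this isomorphism to get
$M' \cong M$ with $J^\ast M' = NX$.

\subsection{From monads to pretheories}

The pretheory $\Phi\sS$ of a monad $\sS$ is
$J_\sS \colon \A \to \A_\sS$, where $\A_\sS$ is the full subcategory of
the Kleisli category on the objects of $\A$. Thus
$\A_\sS(a,b) = \E(Ka,SKb)$. For a monad map $\alpha$, the pretheory map
$\Phi\alpha$ acts on homs by $\E(Ka,\alpha_{Kb})$. This defines
$\Phi \colon \mnd \to \preth$.

Let $\C \in \radj$ have monad $\sS = \m\C$, and write
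\[
  \varphi_{a,x} \colon \C(FKa,x) \cong \E(Ka,Ux)
\]
for the adjunction isomorphisms. The Kleisli comparison restricts to a
fully faithful $K_\C \colon \A_\sS \to \C$ with $K_\C J_\sS = FK$, which
acts on homs by $\varphi_{a,FKb}^{-1}$. When $\C = \E^\sS$ we denote it
by $K_\sS$.

Now suppose that $G \colon \C \to \conc$ is a functor over $\E$. For
$b \in \A$, the presheaf $PGFKb$ on $\T$ has value $\E(Ka,SKb)$ at $a$.
By the Yoneda lemma, there is a unique map in $\PT$
\begin{equation}\label{eq:g}
  g_b \colon \T({-},b) \longrightarrow PGFKb
  \qquad\text{sending $1_b$ to $\iota_{Kb}$.}
\end{equation}
Its components are maps $\T(a,b) \to \A_\sS(a,b)$.

\begin{Prop}\label{prop:yoneda}
  Let $\C \in \radj$ and let $\T$ be a pretheory.
  \begin{enumerate}[(i)]
  \item The components of~\eqref{eq:g} are the action on homs of a
    pretheory map $h(G) \colon \T \to \Phi\m\C$, and $h$ is a bijection
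    from functors $\C \to \conc$ over $\E$ to such maps. Moreover,
    $PGx \cong \C(K_\C h(G){-},x)$ naturally in $x \in \C$.
  \item For each $Q \colon \C' \to \C$ in $\radj$, we have
    $h(GQ) = \Phi(\m Q) \circ h(G)$.
  \end{enumerate}
\end{Prop}

\begin{proof}
  (i) Putting $M(a,x) = (PGx)(a)$, we identify the functors $G$ over
  $\E$ with
  \begin{enumerate}[(a)]
  \item the functors $M \colon \T^\op \otimes \C \to \V$ whose
    restriction to $\A^\op \otimes \C$ is $\E(K{-},U{-})$.
  \end{enumerate}
  As $K_\C$ is fully faithful, composition with it identifies the
  pretheory maps $\T \to \Phi\m\C$ with
  \begin{enumerate}[(a)]
  \setcounter{enumi}{1}
  \item the functors $H \colon \T \to \C$ with $HJ = FK$.
  \end{enumerate}
  Say that $M$ and $H$ \emph{correspond} if the isomorphisms
  $\varphi_{a,x} \colon \C(Ha,x) \cong M(a,x)$ are natural in
  $a \in \T$ and $x \in \C$. By the principle of parameters, each $M$
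  corresponds to exactly one $H$; by transport, each $H$ corresponds to
  exactly one $M$. In both cases the required restriction to $\A$
  follows from the uniqueness clause of the same principle, since
  $\varphi$ is natural in $a \in \A$. So we have a bijection, and
  $\varphi$ is the isomorphism asserted in the statement.

  The pretheory map obtained from $G$ acts on homs by
  \[
    \T(a,b) \xrightarrow{\ H\ } \C(Ha,FKb)
    \xrightarrow{\ \varphi\ } M(a,FKb).
  \]
  This is natural in $a \in \T$ and sends $1_b$ to $\iota_{Kb}$, so it
  is $g_b$.

  (ii) Since $J^\ast PG = NU$, the map
  $PG\bar q_{Kb} \colon PGFKb \to PGQF'Kb$ in $\PT$ has components
  $\E(Ka,(\m Q)_{Kb})$, which are those of $\Phi(\m Q)$. Its composite
  with $g_b$ sends $1_b$ to $\iota'_{Kb}$, and is therefore the
  map~\eqref{eq:g} for $GQ$.
\end{proof}

\subsection{From pretheories to monads}

We first show that, once free models exist, monadicity and the
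adjunction are formal consequences of the two bijections just
established.

\begin{Thm}\label{thm:formal}
  Suppose that $U_\T$ has a left adjoint, so that $\conc \in \radj$. Put
  $\Psi\T = \m(\conc)$ and $\eta_\T = h(1) \colon \T \to \Phi\Psi\T$.
  \begin{enumerate}[(i)]
  \item The comparison functor $W \colon \conc \to \E^{\Psi\T}$ is
    invertible.
  \item For each monad $\sS$, the assignment
    $\alpha \mapsto \Phi\alpha \circ \eta_\T$ is a bijection from monad
    maps $\Psi\T \to \sS$ to pretheory maps $\T \to \Phi\sS$.
  \end{enumerate}
\end{Thm}

\begin{proof}
  (i) The comparison functor is the unique $W$ over $\E$ with
  $\m W = 1$. By Proposition~\ref{prop:yoneda}(i), there is
  $D \colon \E^{\Psi\T} \to \conc$ over $\E$ with $h(D) = \eta_\T$. Then
  \[
    h(DW) = \Phi(\m W) \circ h(D) = \eta_\T = h(1),
  \]
  and so $DW = 1$. Applying $\m$ gives $\m D = 1$. Hence $\m(WD) = 1$,
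  and $WD = 1$ by Lemma~\ref{lem:em}(ii).

  (ii) The assignment
  $\alpha \mapsto \alpha^\ast \mapsto D\alpha^\ast \mapsto
  h(D\alpha^\ast)$ is a composite of bijections, and
  $h(D\alpha^\ast) = \Phi\alpha \circ \eta_\T$ by
  Proposition~\ref{prop:yoneda}(ii).
\end{proof}

\begin{Rk}
  The argument for (i) is modelled on the familiar proof that an object
  orthogonal to the units of a reflection lies in the reflective
  subcategory. Here the reflection is $\C \mapsto \E^{\m\C}$ on $\radj$.
\end{Rk}

We now construct free models. Local presentability enters through the
following standard fact.

\begin{Lemma}\label{lem:rank}
  There is a regular cardinal $\lambda$ such that $N$ preserves colimits
  of chains indexed by $\lambda$.
\end{Lemma}

\begin{proof}
  Choose $\lambda$ so that, for all $v$ in a small strong generator of
  $\V_0$ and all $a \in \A$, both $v$ and the copower $v \cdot Ka$ are
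  $\lambda$-presentable. The functors
  $\V_0(v,\E(Ka,{-})) \cong \E_0(v \cdot Ka,{-})$ preserve colimits of
  $\lambda$-chains. The functors $\V_0(v,{-})$ also preserve them, and
  jointly reflect isomorphisms. So each $\E(Ka,{-})$ preserves them,
  and hence so does $N$.
\end{proof}

Call a map $f$ in $\PT$ a \emph{$\T$-equivalence} if $\PT(f,M)$ is
invertible in $\V$ for every model $M$. Since $\PT({-},M)$ takes
colimits to limits, $\T$-equivalences are stable under pushout and
transfinite composition.

\begin{Lemma}\label{lem:reflect}
  Every $X \in \PT$ admits a $\T$-equivalence to a model.
\end{Lemma}

\begin{proof}
  Form the pushout
  \[
    \xymatrix@C+1.5em{
      {J_!J^\ast X} \ar[r]^-{J_!\rho} \ar[d]_{\text{counit}} &
      {J_!NLJ^\ast X} \ar[d] \\
      {X} \ar[r]^-{s} & {X^+}\rlap{ .}
    }
  \]
  For a model $M$, the map $\PT(J_!\rho,M) \cong \PA(\rho,J^\ast M)$ is
  invertible, because $J^\ast M$ is a $K$-nerve. So $s$ is a
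  $\T$-equivalence. Transposing the square under $J_! \dashv J^\ast$
  shows that $J^\ast s$ factors through $NLJ^\ast X$.

  With $\lambda$ as in Lemma~\ref{lem:rank}, define a chain
  $(X_i)_{i \leqslant \lambda}$ by $X_0 = X$ and $X_{i+1} = X_i^+$,
  taking colimits at limit ordinals. Then $X \to X_\lambda$ is a
  $\T$-equivalence. The presheaf $J^\ast X_\lambda$ is the colimit of
  the chain $(J^\ast X_i)_{i<\lambda}$, whose successor maps factor as
  \[
    J^\ast X_i \longrightarrow NZ_i \longrightarrow J^\ast X_{i+1},
    \qquad Z_i = LJ^\ast X_i .
  \]
  It is therefore also the colimit of the interleaved chain
  $(NZ_i)_{i<\lambda}$. This is the image of a chain in $\E$, since $N$
  is fully faithful. So
  $J^\ast X_\lambda \cong N(\operatorname{colim}_i Z_i)$, and
  $X_\lambda$ is a model.
\end{proof}

\begin{Rk}
  The pushout above is the one by which Kelly transfers a well-pointed
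  endofunctor along an adjunction~\cite[\S9]{Kelly80}. Interleaving the
  two chains lets us dispense with his convergence theorems.
\end{Rk}

\begin{Thm}\label{thm:adj}
  The functor $\Phi$ has a left adjoint $\Psi$, with unit $\eta$, and
  $\E^{\Psi\T} \cong \conc$ over $\E$ for every pretheory $\T$.
\end{Thm}

\begin{proof}
  Let $Z \in \E$. By Lemma~\ref{lem:reflect}, there are a concrete model
  $FZ$ and a $\T$-equivalence $J_!NZ \to PFZ$. Since $P$ and $N$ are
  fully faithful, we have
  \begin{align*}
    \conc(FZ,Y) &\cong \PT(PFZ,PY) \cong \PT(J_!NZ,PY) \\
    &\cong \PA(NZ,NU_\T Y) \cong \E(Z,U_\T Y)
  \end{align*}
  naturally in $Y$. So $U_\T$ has a left adjoint, and
  Theorem~\ref{thm:formal} applies to every $\T$.
\end{proof}

\section{The monad--theory correspondence}\label{sec:corr}

We now determine where the unit and counit of~\eqref{eq:adj} are
invertible. The two definitions below are those
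of~\cite[Definitions~15 and~17]{BG}.

\subsection{$\A$-theories}

\begin{Defn}
  A pretheory $J \colon \A \to \T$ is an \emph{$\A$-theory} if
  $\T(J{-},b)$ is a $K$-nerve for all $b \in \A$; in other words, if
  every representable presheaf on $\T$ is a model.
\end{Defn}

\begin{Thm}\label{thm:unit}
  The unit $\eta_\T$ is invertible if and only if $\T$ is an
  $\A$-theory.
\end{Thm}

\begin{proof}
  Let $F \dashv U_\T$. The functor $\eta_\T = h(1)$ is the identity on
  objects, and acts on homs by the maps
  $g_b \colon \T({-},b) \to PFKb$ of~\eqref{eq:g}. So it is invertible
  exactly when every $g_b$ is. For a concrete model $Y$, consider the
  composite
  \[
    \conc(FKb,Y) \cong \PT(PFKb,PY)
    \xrightarrow{\PT(g_b,PY)} \PT(\T({-},b),PY) \cong \E(Kb,U_\T Y).
  \]
  It is natural in $Y$ and sends $1_{FKb}$ to $\iota_{Kb}$, so it is the
  adjunction isomorphism. Thus $g_b$ is a $\T$-equivalence to a model.
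  If $\T({-},b)$ is also a model, then $g_b$ is invertible by the Yoneda
  lemma in the category of models. Conversely, if $g_b$ is invertible,
  then $\T({-},b)$ is a model.
\end{proof}

\subsection{$\A$-nervous monads}

For a monad $\sS$, let
$N_{K_\sS} \colon \E^\sS \to [\A_\sS^\op,\V]$ be the nerve functor
$x \mapsto \E^\sS(K_\sS{-},x)$.

\begin{Defn}
  A monad $\sS$ is \emph{$\A$-nervous} if $N_{K_\sS}$ is fully faithful,
  and its essential image consists of the presheaves whose restriction
  along $J_\sS$ is a $K$-nerve; that is, of the models of $\Phi\sS$.
\end{Defn}

\begin{Thm}\label{thm:counit}
  The counit $\varepsilon_\sS \colon \Psi\Phi\sS \to \sS$ is invertible
  if and only if $\sS$ is $\A$-nervous.
\end{Thm}

\begin{proof}
  Let $G_\sS \colon \E^\sS \to \conc[\Phi\sS]$ be the functor over $\E$
  with $h(G_\sS) = 1$. By Proposition~\ref{prop:yoneda}(i), we have
  $PG_\sS \cong N_{K_\sS}$. Since $P$ is an equivalence onto the models,
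  $\sS$ is $\A$-nervous exactly when $G_\sS$ is an equivalence.

  By Proposition~\ref{prop:yoneda}(ii), we have
  $\Phi(\m G_\sS) \circ \eta_{\Phi\sS} = h(G_\sS) = 1$, so that
  $\varepsilon_\sS = \m G_\sS$. If $G_\sS$ is an equivalence, then
  $\varepsilon_\sS$ is invertible by Lemma~\ref{lem:em}(i). Conversely,
  $\m(WG_\sS) = \varepsilon_\sS$ gives $WG_\sS = \varepsilon_\sS^\ast$;
  so if $\varepsilon_\sS$ is invertible, then so is $G_\sS$.
\end{proof}

\subsection{The equivalence}

Write $\mathbf{Mnd}_\A(\E) \subseteq \mnd$ and
$\mathbf{Th}_\A(\E) \subseteq \preth$ for the full subcategories of
$\A$-nervous monads and of $\A$-theories.

\begin{Thm}[Bourke--Garner]\label{thm:main}
  The adjunction $\Psi \dashv \Phi$ restricts to an adjoint equivalence
  \[
    \mathbf{Mnd}_\A(\E) \simeq \mathbf{Th}_\A(\E),
  \]
  and these are the largest full subcategories on which it does so.
\end{Thm}

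\begin{proof}
  By Theorems~\ref{thm:unit} and~\ref{thm:counit}, the two subcategories
  consist of precisely the objects with invertible counit and invertible
  unit. The triangle identities show that $\Phi$ and $\Psi$ carry each
  into the other.
\end{proof}

\begin{Cor}
  The adjunction is idempotent: every $\Phi\sS$ is an $\A$-theory, and
  every $\Psi\T$ is $\A$-nervous.
\end{Cor}

\begin{proof}
  We have $\A_\sS(J_\sS{-},b) = N(SKb)$, so $\Phi\sS$ is an $\A$-theory.
  Thus $\eta\Phi$ is invertible, which for any adjunction is equivalent
  to the invertibility of $\varepsilon\Psi$.
\end{proof}

\section{Semantics}\label{sec:sem}

A pretheory map $k \colon \T' \to \T$ induces, by restriction of
presheaves, a functor $k^\ast \colon \conc \to \conc[\T']$ over $\E$.
The same two bijections show that the correspondence respects these
functors, as in~\cite[Theorem~24]{BG}.

\begin{Prop}
  The isomorphisms $W_\T \colon \conc \to \E^{\Psi\T}$ are natural in
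  $\T$. The functors $G_\sS \colon \E^\sS \to \conc[\Phi\sS]$ are
  natural in $\sS$, and are isomorphisms when $\sS$ is $\A$-nervous.
\end{Prop}

\begin{proof}
  For $k \colon \T' \to \T$, the action on homs of $\eta_\T \circ k$ is
  natural in $a \in \T'$ and sends $1_b$ to $\iota_{Kb}$.
  By~\eqref{eq:g} and Proposition~\ref{prop:yoneda}(ii), it follows that
  $\eta_\T \circ k = h(k^\ast) = \Phi(\m(k^\ast)) \circ \eta_{\T'}$,
  and so $\m(k^\ast) = \Psi k$. Thus $W_{\T'}k^\ast$ and
  $(\Psi k)^\ast W_\T$ have the same image under $\m$, and are equal by
  Lemma~\ref{lem:em}(ii). The claims about $G_\sS$ follow from
  $G_\sS = W_{\Phi\sS}^{-1}\,\varepsilon_\sS^\ast$.
\end{proof}

\end{document}
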